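\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Rigidity of weak tilings and spectra of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis, Lev and Matolcsi showed that a convex body $A\subset\R^d$ which weakly tiles its complement is a parallelohedron. We prove that, unless $A$ is affinely a cartesian product, the weak tiling is itself the lattice tiling, and $A$ has only one spectrum up to translation. Whether or not $A$ is a product, we deduce that $A\times B$ is spectral if and only if $B$ is, and we determine when all the extremal weak tilings by $A$ are proper. These results are proved in every dimension for affine images of lattice Voronoi cells. This covers all parallelohedra of dimension at most five, all space-filling zonotopes and, if Voronoi's conjecture is true, all parallelohedra.
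\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral sets and weak tiling}
A bounded, measurable set $A\subset\R^d$ of positive measure is called \emph{spectral} if $L^2(A)$ has an orthogonal basis of exponentials $e_\lam(x)=\exp 2\pi i\ip{\lam}{x}$, $\lam\in\Lam$. The set $\Lam$ is then a \emph{spectrum} for $A$. The same terms apply to a finite positive measure $\rho$, with $L^2(\rho)$ in place of $L^2(A)$.

Fuglede \cite{Fug74} conjectured that spectrality is equivalent to tiling by translations. This is false in general, but Lev and Matolcsi \cite{LM22} proved it for convex bodies. They did so by showing that every spectral set admits a measure of the following kind.

\begin{definition}
A \emph{weak tiling measure} for $A$ is a positive, locally finite measure $\nu$ such that $\1_A*(\delta_0+\nu)=1$ a.e. The set of these measures is denoted by $W(A)$. If it is nonempty, then $A$ is said to \emph{weakly tile its complement}. A weak tiling is \emph{proper} if $\nu$ is a sum of unit masses.
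\end{definition}

A convex body that tiles by translations is called a \emph{parallelohedron}. It is always a polytope, and it admits a lattice tiling \cite{Ven54}, \cite{McM80}. Our starting point is a result of Kolountzakis, Lev and Matolcsi.

\begin{thm}[{\cite[Theorems 1.4 and 1.6]{KLM23}}]\label{thmKLM}
Let $A\subset\R^d$ be a convex body. If $A$ weakly tiles its complement, or if $A\times B$ is spectral for some bounded, measurable set $B\subset\R^m$, then $A$ is a parallelohedron.
\end{thm}

A more direct proof of the first assertion appears in \cite{KLM25}. The theorem identifies the body $A$. In this paper we ask what can be said about the weak tiling itself, and about the set $B$.

\subsection{Rigidity}
The \emph{Voronoi cell} of a full-rank lattice $L\subset\R^d$ is the polytope
\begin{equation}\label{eqP}
P=\{x\in\R^d:\ 2\ip{x}{z}\le|z|^2\ \text{ for all } z\in L\}.
\end{equation}
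It tiles with $L$, and the dual lattice $L^*$ is a spectrum for it. We say that a convex body is of \emph{Voronoi type} if it is the image of such a cell under an invertible affine map.

Voronoi \cite{Vor08} conjectured that every parallelohedron is of this type, and no exception is known. The conjecture has been proved for $d\le4$ \cite{Del29} and for $d=5$ \cite{GM22}, \cite{Gar25}. In all dimensions it is known, for instance, for primitive parallelohedra \cite{Vor08} and for zonotopes \cite{Erd99}.

A convex body is \emph{decomposable} if it is affinely equivalent to a cartesian product of two convex bodies of positive dimension. Our main result says that this is the only source of non-uniqueness.

\begin{thm}\label{thmMAIN}
For a convex body $A\subset\R^d$ of Voronoi type, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A$ is indecomposable;
\item[(ii)] $A$ has exactly one weak tiling measure;
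\item[(iii)] $A$ has exactly one tiling, up to translation;
\item[(iv)] $A$ has exactly one spectrum, up to translation.
\end{enumerate}
\end{thm}

Thus, for indecomposable $A$, every weak tiling is proper and is the face-to-face lattice tiling. The uniqueness of the spectrum was proved for $d=2,3$ by Greenfeld and Lev \cite[Theorems 1.3 and 1.4]{GL17}.

\subsection{Product domains}
It was asked in \cite[Section 7.2]{KLM23} whether the set $B$ in Theorem \ref{thmKLM} must be spectral. The answer was known to be positive when $A$ is an interval \cite{GL16} or a polygon \cite{GL20}, and hence for products of such bodies. For parallelepipeds, the result was recently extended from sets $B$ to measures \cite{KLLL26}, \cite{Zho26}. Some hypothesis on the factors is needed, since Somlai \cite{Som24} found a spectral product with a non-spectral factor.

Let $\sigma_A$ denote the Lebesgue measure restricted to $A$.

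\begin{thm}\label{thmPROD}
Let $A\subset\R^d$ be a convex body of Voronoi type, decomposable or not, and let $\rho$ be a nonzero finite positive Borel measure on $\R^m$. Then $\sigma_A\times\rho$ is spectral if and only if $\rho$ is spectral.
\end{thm}

Combining Theorems \ref{thmKLM}, \ref{thmMAIN} and \ref{thmPROD} with the known cases of Voronoi's conjecture gives:

\begin{cor}\label{corLOW}
Let $A$ be a convex body of dimension at most five, or a zonotope of any dimension.
\begin{enumerate}
\item[(i)] If $A$ is indecomposable, then it has at most one weak tiling measure, and any such measure comes from a lattice tiling.
\item[(ii)] For any bounded, measurable set $B\subset\R^m$, the product $A\times B$ is spectral if and only if both $A$ and $B$ are spectral.
\end{enumerate}
\end{cor}

Under Voronoi's conjecture the corollary holds for every convex body. We have not been able to prove this unconditionally in dimensions $d\ge6$.

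\subsection{Extremal weak tilings}
The set $W(A)$ is convex, and it is compact in the vague topology. Another question from \cite[Section 7.3]{KLM23} is whether all its extremal points are proper tilings when $A$ is a convex body. A counterexample to the analogous statement for unions of intervals was given in \cite{Bel26}. For convex bodies the answer is also negative, and we can say exactly when.

\begin{thm}\label{thmEXT}
Let $A$ be a convex body of Voronoi type. Every extremal point of $W(A)$ is a proper tiling if and only if $A$ is indecomposable or is a parallelogram.
\end{thm}

\subsection{Outline}
In Section \ref{secFACETS} we prove a theorem about lattices, which supplies enough facets of $P$ along which a neighboring tile cannot slide. In Section \ref{secRIGID} we use it to prove the uniqueness of the weak tiling, in a stable form where the unit mass at the origin may be spread over a small ball. The stable form is what gives control of individual spectra in Section \ref{secSPEC}. Theorem \ref{thmEXT} is proved in Section \ref{secEXT}.

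All the statements above are affinely invariant, so we work with the cell \eqref{eqP}. We write $X^\circ$ for the relative interior of a convex set $X$, and $B_r$ for the open ball of radius $r$ about the origin. The counting measure of a discrete set $X$ is $\delta_X$.

\section{Facets of a Voronoi cell}\label{secFACETS}

\subsection{}
The lattice $L$ is \emph{decomposable} if it is the orthogonal direct sum of two nonzero sublattices. In this case $P$ is the product of their Voronoi cells. Hence an indecomposable cell comes from an indecomposable lattice, and every cell is a product of cells of indecomposable lattices.

For a face $E$ of $P$, let $U(E)$ be the linear span of $E-E$. We call a facet $G$ of $E$ \emph{straight} if there is a nonzero $a\in L\cap U(E)$ such that $2\ip{x}{a}=|a|^2$ for all $x\in G$. Otherwise we call $G$ \emph{oblique}. For example, the endpoints of a side of a square are straight, and those of a side of a hexagon are oblique.

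\begin{thm}\label{thmLAT}
Let $L$ be indecomposable, let $M$ be a proper subgroup of $L$, and let $e$ be a shortest vector in $L\setminus M$. Then $F_e:=P\cap(P+e)$ is a facet of $P$, and no nonzero vector in $e^\perp$ is parallel to all the oblique facets of $F_e$.
\end{thm}

The closest results known to us are Ordine's criterion for decomposability \cite{Ord05}, and Magazinov's theorem \cite{Mag13} that a Voronoi cell is decomposable if its facet vectors lie in two hyperplanes. These involve all the facets of $P$ at once, while we need a conclusion about a single facet. We do not use them in the proof, which occupies the rest of this section. The case $d=1$ is trivial, so let $d\ge2$.

\subsection{}
The vector $e$ is primitive, because every shorter lattice vector belongs to $M$. Let $\Gamma$ be the orthogonal projection of $L$ on $H=e^\perp$, which is a lattice in $H$. For each $z\in\Gamma$ there is a unique $\theta=\theta(z)\in[0,1)$ with $z+\theta e\in L$, and $\theta$ is additive modulo $1$. For $z\in\Gamma$ and $y\in H$ put
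\[
w(z)=\theta(1-\theta)|e|^2,\qquad q_y(z)=|z|^2-2\ip{y}{z}.
\]
The function $w$ is even and bounded, it vanishes exactly on $L\cap H$, and it is invariant under translation by $L\cap H$. Moreover,
\begin{equation}\label{eqSUB}
w(z+z')\le w(z)+w(z'),\quad\text{strictly if } w(z)w(z')>0.
\end{equation}
Indeed, the two sides differ by $2\theta\theta'|e|^2$ if $\theta+\theta'\le1$, and by $2(1-\theta)(1-\theta')|e|^2$ otherwise. We shall also use the identity
\begin{equation}\label{eqMID}
2q_{n/2}(z)=q_y(z)+q_y(n-z)-q_y(n).
\end{equation}

The choice of $e$ implies that
\begin{equation}\label{eqHALF}
|z|^2>2w(z),\qquad z\in\Gamma\setminus\{0\}.
\end{equation}
To see this we may suppose $\theta>0$. The lattice vectors $z+\theta e$ and $-z+(1-\theta)e$ add up to $e$, so one of them is not in $M$. Replacing $z$ by $-z$ if necessary, we may assume that it is the second. Its length is then at least $|e|$, which gives $|z|^2\ge\theta(2-\theta)|e|^2>2w(z)$.

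At the point $x=e/2+y$, $y\in H$, the inequality in \eqref{eqP} for the lattice vector $z+he$ reads $q_y(z)\ge h(1-h)|e|^2$. For fixed $z$, the strongest of these has $h=\theta(z)$. Therefore $F_e=e/2+F$, where we define
\[
F=\{y\in H: q_y\ge w \text{ on }\Gamma\},\qquad
F'=\{y\in H: q_y\ge 2w \text{ on }\Gamma\}.
\]
Since $q_y(z)\to\infty$ as $|z|\to\infty$, uniformly for bounded $y$, only finitely many $z$ matter here and in the minima below. By \eqref{eqHALF}, both $F$ and $F'\subset F$ are symmetric polytopes in $H$ with the origin in their interior. In particular, $F_e$ is a facet of $P$.

Call a nonzero $n\in\Gamma$ a \emph{facet vector} if there is $y\in H$ with
\begin{equation}\label{eqFV}
q_y(n)=w(n),\qquad q_y(z)>w(z)\quad (z\ne0,n).
\end{equation}
For $y\in F$, $z\ne0$ and an integer $k\ge2$ we have $q_y(kz)>kq_y(z)\ge w(kz)$. So only primitive vectors of $\Gamma$ define supporting hyperplanes of $F$, and each facet of $F$ has exactly one facet vector, which is its outer normal. If $w(n)>0$, then \eqref{eqFV} shows that the corresponding facet of $F_e$ is oblique.

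\subsection{}
The next lemma gives two ways to produce facet vectors.

\begin{lem}\label{lemFV}
A vector $n$ is a facet vector in each of the following cases:
\begin{enumerate}
\item[(i)] $y\in F^\circ$, and $n$ minimizes $q_y/w$ on the set $\{w>0\}$;
\item[(ii)] $y\in(F')^\circ$, and $n$ minimizes $q_y^2-2w^2$ on $\Gamma\setminus N$, where $N$ is a proper subgroup of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=q_y$, $\lam=w(n)/q(n)$ and $y'=\lam y+(1-\lam)n/2$. By \eqref{eqMID},
\begin{equation}\label{eqYP}
q_{y'}(z)=\lam q(z)+\tfrac{1-\lam}{2}\big(q(z)+q(n-z)-q(n)\big).
\end{equation}
Hence $q_{y'}(n)=w(n)$. We fix $z\ne0,n$ and show that $q_{y'}(z)>w(z)$.

(i) Here $0<\lam<1$ and $\lam q\ge w$ on $\Gamma$. Thus
\[
\lam\big(q(z)+q(n-z)-q(n)\big)\ge w(z)+w(n-z)-w(n)\ge0.
\]
The first inequality is strict if $w(z)w(n-z)=0$, and the second is strict otherwise. So \eqref{eqYP} gives $q_{y'}(z)>\lam q(z)\ge w(z)$.

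(ii) Here $q>2w$ on $\Gamma\setminus\{0\}$, and $0\le\lam<\frac12$. Let $\Phi=q(n)^2-2w(n)^2>0$. At $s=w(n)$, the convex function $(\Phi+2s^2)^{1/2}$ has value $q(n)$ and derivative $2\lam$. The minimality of $n$ therefore implies
\begin{equation}\label{eqTAN}
q(z')-q(n)\ge2\lam\big(w(z')-w(n)\big),\qquad z'\in\Gamma\setminus N.
\end{equation}
At least one of $z$ and $n-z$ is not in $N$. If $n-z\notin N$, then by \eqref{eqTAN} and \eqref{eqSUB},
\begin{align*}
q_{y'}(z)&=\tfrac{1+\lam}{2}\,q(z)+\tfrac{1-\lam}{2}\big(q(n-z)-q(n)\big)\\
&>(1+\lam)w(z)-\lam(1-\lam)w(z)\ge w(z).
\end{align*}
If $z\notin N$, put $r=w(z)-w(n)$. Then $q(n-z)>2w(n-z)\ge2|r|$, and so
\begin{align*}
q_{y'}(z)-w(n)&=\tfrac{1+\lam}{2}\big(q(z)-q(n)\big)+\tfrac{1-\lam}{2}\,q(n-z)\\
&>\lam(1+\lam)r+(1-\lam)|r|.
\end{align*}
The last expression equals $(1+\lam^2)r$ when $r\ge0$. When $r<0$ it exceeds $r$, since $\lam(1+\lam)<1$. In both cases $q_{y'}(z)>w(n)+r=w(z)$.
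\end{proof}

\subsection{}
Suppose now that a nonzero vector $v\in H$ is parallel to all the oblique facets of $F_e$. Let $\cA$ be the set of facet vectors which are not orthogonal to $v$. This set is symmetric, and it is nonempty because $F$ is bounded. By our assumption $w=0$ on $\cA$, that is, $\cA\subset L\cap H$. We will show that $\cA$ generates an orthogonal summand of $L$.

\begin{lem}\label{lemCONC}
Let $K$ be $F$ or $F'$, and let $a\in\cA$. Assume that $a/2$ satisfies strictly the inequalities defining $K$ for all $z\ne0,a$. Let $f$ be a concave function on $K$ which is constant on segments parallel to $v$, and such that
\begin{equation}\label{eqSYM}
f(y)=f(a-y)\quad\text{whenever } y,\,a-y\in K \text{ and } q_y(a)=0.
\end{equation}
Then $f(a/2)\ge f(0)$.
\end{lem}

\begin{proof}
Let $v'$ be the multiple of $v$ with $\ip{v'}{a}=|a|^2$, and let $y=a/2+\eps(v'-a)$. Then $q_y(a)=0$, and both $y$ and $a-y$ lie in $K$ for small $\eps>0$. Hence
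\begin{align*}
f(a/2)&\ge\tfrac12\big(f(y)+f(a-y)\big)=f(y)=f\big((\tfrac12-\eps)a\big)\\
&\ge(1-2\eps)f(a/2)+2\eps f(0).\qedhere
\end{align*}
\end{proof}

We apply the lemma twice. In both applications, \eqref{eqSYM} follows from the identities
\[
q_{a-y}(a-z)=q_y(z),\qquad w(a-z)=w(z),
\]
which hold whenever $a\in\cA$ and $q_y(a)=0$.

\begin{proof}[Proof of Theorem \ref{thmLAT}]
\emph{Step 1}: We show that
\begin{equation}\label{eqDEEP}
q_{a/2}(z)>2w(z),\qquad a\in\cA,\quad z\ne0,a.
\end{equation}
Taking in \eqref{eqMID} a point $y$ that satisfies \eqref{eqFV} with $n=a$, we get $q_{a/2}(z)>w(z)$. This settles the case $w(z)=0$, and it allows us to use Lemma \ref{lemCONC} with $K=F$. If $w$ is not identically zero, consider the continuous concave function
\[
f(y)=\min\{q_y(z)/w(z):\ w(z)>0\},\qquad y\in F.
\]
By Lemma \ref{lemFV}(i) and continuity, the minimum may be restricted to the facet vectors with $w>0$. These are orthogonal to $v$, so $f$ is constant on segments parallel to $v$. Lemma \ref{lemCONC} and \eqref{eqHALF} give $f(a/2)\ge f(0)>2$, which proves \eqref{eqDEEP}.

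\emph{Step 2}: Let $L_1\subset L\cap H$ be the group generated by $\cA$, and let $N=L_1+(\Gamma\cap\cA^\perp)$. We claim that $N=\Gamma$. If not, define
\[
f(y)=\min_{z\in\Gamma\setminus N}\big(q_y(z)^2-2w(z)^2\big)^{1/2},\qquad y\in F'.
\]
This function is continuous and concave, since $(s^2-c^2)^{1/2}$ is concave for $s\ge c\ge0$. By Lemma \ref{lemFV}(ii) and continuity, the minimum may be restricted to the facet vectors outside $N$. These are not in $\cA$, so they are orthogonal to $v$. In view of \eqref{eqDEEP}, Lemma \ref{lemCONC} applies with $K=F'$, and $f(a/2)\ge f(0)$ for all $a\in\cA$.

Let $n\notin N$ attain the minimum at $y=0$. Then $q_{a/2}(n)\ge q_0(n)$, that is, $\ip{a}{n}\le0$, for all $a\in\cA$. Since $\cA$ is symmetric, we get $n\in\Gamma\cap\cA^\perp\subset N$. This contradiction proves the claim.

Since $N=\Gamma$ and $e\perp\cA$, the lattice $L$ is the orthogonal sum of $L_1$ and $L\cap\cA^\perp$. Both summands are nonzero, contrary to the indecomposability of $L$.
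\end{proof}

\section{Rigidity of weak tilings}\label{secRIGID}

The goal of this section is the following result.

\begin{thm}\label{thmSTAB}
Let $P$ be the Voronoi cell of an indecomposable lattice $L$. For any $R,\eta>0$ there is $\eps>0$ with the following property. If a positive, locally finite measure $\mu$ satisfies $\1_P*\mu=1$ a.e.\ and $\mu(B_\eps)\ge1$, then
\[
\supp(\mu)\cap B_R\subset L+B_\eta.
\]
\end{thm}

The idea of studying a weak tiling near the faces of codimension one and two is due to Lev and Matolcsi \cite{LM22}. Here we follow chains of faces of arbitrary codimension, and we keep track only of the support of the measure.

\subsection{}
For a closed set $S\subset\R^d$ put $S_x=S\cap(x+P)$. As $P=-P$, this is the set of $s\in S$ for which the translate $P+s$ contains $x$.

\begin{definition}
A closed set $S\subset\R^d$ is \emph{admissible} if $S_x\ne\emptyset$ for all $x$, and if for all $x,x'$,
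\begin{equation}\label{eqADM}
S_x\subset x'+P\quad\Longrightarrow\quad S\cap(x'+P^\circ)\subset S_x.
\end{equation}
\end{definition}

The meaning of \eqref{eqADM} is that the translates covering $x$ have total weight one, so if they all cover $x'$ then they leave no room there for others. Admissibility is preserved by translations and by the reflection $S\mapsto-S$.

\begin{lem}\label{lemPOLY}
Let $K\subset P$ be compact, $K-u\subset P$ and $0<\kappa<1$. Then $p-\kappa u\in P$ for every $p\in P$ sufficiently close to $K$.
\end{lem}

\begin{proof}
Finitely many of the inequalities in \eqref{eqP} define $P$. Those with $\ip{u}{z}\ge0$ hold on all of $P-\kappa u$. The others hold strictly on $K-\kappa u$, because they hold on $K-u$.
\end{proof}

\begin{lem}\label{lemLIM}
Let $\mu_k$ be positive, locally finite measures with $\1_P*\mu_k=1$ a.e.\ and $\mu_k(B_{\eps_k})\ge1$, where $\eps_k\to0$. Let $S$ be the set of all limit points of sequences $s_k\in\supp(\mu_k)$. Then $S$ is admissible and $S\cap P=\{0\}$.
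\end{lem}

\begin{proof}
The set $S$ is closed. There is a set $X$ of full measure such that $\mu_k(x+P)=1$ for all $x\in X$ and all $k$. By compactness $S_x$ is nonempty for $x\in X$, and hence for every $x$. If $x\in X\cap P^\circ$ and $k$ is large, then all the mass of $\mu_k$ in $x+P$ lies in $B_{\eps_k}$, so $S\cap(x+P^\circ)=\{0\}$. These sets $x+P^\circ$ cover $P$, and thus $S\cap P=\{0\}$.

Suppose that $S_x\subset x+u+P$, and fix $0<\kappa<1$. For small $h$ and large $k$, every point of $\supp(\mu_k)\cap(x+h+P)$ is close to $S_x$. Lemma \ref{lemPOLY} with $K=S_x-x$ then gives
\[
\supp(\mu_k)\cap(x+h+P)\subset x+h+\kappa u+P.
\]
For a.e.\ $h$ both of these translates of $P$ have $\mu_k$-measure one. For such small $h$, the open set $(x+h+\kappa u+P^\circ)\setminus(x+h+P)$ is $\mu_k$-null for all large $k$, and so it is disjoint from $S$. Letting $h\to0$ and then $\kappa\to1$, we obtain \eqref{eqADM} with $x'=x+u$.
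\end{proof}

\subsection{}
Let $E$ be a nonempty proper face of $P$, and let $D(E)$ be its dual Delaunay cell, that is, the convex hull of
\[
\{z\in L:\ 2\ip{x}{z}=|z|^2\ \text{ for all }x\in E\}.
\]
These equalities define the affine hull of $E$, so $D(E)$ is a full-dimensional polytope in $U(E)^\perp$, and it contains the origin. Each such $z$ is a nearest lattice point to every $x\in E$, so $x-z\in P$. By convexity,
\begin{equation}\label{eqED}
E-D(E)\subset P.
\end{equation}
The map $(x,u)\mapsto x-u$ is a homeomorphism from $E^\circ\times D(E)^\circ$ onto an open subset of $\R^d$. Note also that $D(-E)=-D(E)$.

Fix an admissible set $T$. We call the face $E$ \emph{tight} if
\begin{equation}\label{eqTIGHT}
T_{x-u}\subset x-E\qquad\text{for all } x\in E^\circ,\ u\in D(E)^\circ.
\end{equation}

\begin{lem}\label{lemCRIT}
Suppose that for each $x\in E^\circ$ there are points $x_j\to x$ such that every limit point of every sequence $t_j\in T_{x_j}$ lies in $x-E$. Then $E$ is tight.
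\end{lem}

\begin{proof}
Let $x\in E^\circ$ and $u\in D(E)^\circ$. Then $u/\kappa\in D(E)$ for some $0<\kappa<1$. By \eqref{eqED} and Lemma \ref{lemPOLY}, we have $p-u\in P$ for all $p\in P$ close enough to $E$. For large $j$ this applies to all the points $p=x_j-t$ with $t\in T_{x_j}$. Hence $T_{x_j}\subset x_j-u+P$, and \eqref{eqADM} gives $T\cap(x_j-u+P^\circ)\subset T_{x_j}$. In the limit,
\[
T\cap(x-u+P^\circ)\subset x-E.
\]
Now let $t\in T_{x-u}$. There are $(x',u')\in E^\circ\times D(E)^\circ$ arbitrarily close to $(x,u)$ such that $t\in x'-u'+P^\circ$. By what we have just proved $t\in x'-E$, and hence $t\in x-E$.
\end{proof}

\begin{lem}\label{lemDESC}
If $E$ and $-E$ are tight and $G$ is an oblique facet of $E$, then $G$ and $-G$ are tight.
\end{lem}

\begin{proof}
Since $-G$ is an oblique facet of $-E$, it is enough to treat $G$. Write $U=U(E)$ and $D=D(E)$.

First, $G^\circ-D^\circ\subset P^\circ$. Otherwise the inequality in \eqref{eqP} for some nonzero $a\in L$ would be an equality at a relative interior point of $G-D$, and hence on all of $G-D$. Then $a\perp D$, so $a\in U$, and the equality would hold on $G$. This would make $G$ straight.

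Next we claim that
\begin{equation}\label{eqNOCROSS}
G\cap(E^\circ+t)=\emptyset,\qquad t\in T\cap U.
\end{equation}
If not, then $E^\circ+t$ contains a point of $G^\circ$. Fix $u\in D^\circ$. By the previous paragraph, we can find near that point some $x\in(E^\circ+t)\setminus E$ with $x-u\in P$. Then $t-x\in(-E)^\circ$, $-u\in D(-E)^\circ$ and $t\in T_{t-x+u}$. The tightness of $-E$ gives $t\in t-x+E$, that is, $x\in E$. This contradiction proves \eqref{eqNOCROSS}.

We now check the hypothesis of Lemma \ref{lemCRIT} for $G$. Given $x\in G^\circ$, let $x_j=y_j-u_j$, where $y_j\in E^\circ$ tends to $x$ and $u_j\in D^\circ$ tends to $0$. Suppose that $t_j\in T_{x_j}$ and, after passing to a subsequence, that $t_j\to t$. Since $E$ is tight, we have $t_j\in y_j-E\subset U$, and so $x-t\in E$. Let $\ell$ be a linear functional whose set of maxima on $E$ is $G$. Then $\ell(t)\ge0$, and we must show that $\ell(t)=0$.

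If $\ell(t)>0$, choose $p\in E^\circ$ with $\ell(p+t)>\ell(x)$. The half-open segment $(y_j,\,p+t_j]$ lies in $E^\circ+t_j$. For large $j$ it crosses the level $\ell=\ell(x)$, and the crossing point tends to $x$. As $x\in G^\circ$, this point eventually belongs to $G$, contrary to \eqref{eqNOCROSS}.
\end{proof}

\begin{lem}\label{lemEND}
If $E$ is tight and has no oblique facets, then $T\cap P\subset U(E)$.
\end{lem}

\begin{proof}
Write $U=U(E)$ and $D=D(E)$, and let $x_0$ be the point where the affine hull of $E$ meets $U^\perp$. Since all the facets of $E$ are straight, we have $E=x_0+Q$, where
\[
Q=\{y\in U:\ 2\ip{y}{a}\le|a|^2\ \text{ for all } a\in L\cap U\}.
\]
(If $E$ is a vertex then $Q=U=\{0\}$.) In particular $Q=-Q$. By \eqref{eqED} and the symmetry of $P$,
\[
P\supset\tfrac12(E-D)-\tfrac12(E-D)=Q+C,
\]
where $C=\frac12(D-D)$ is a symmetric neighborhood of the origin in $U^\perp$. Fix $u\in D^\circ$. For $y\in Q^\circ$ and $c\in C$, tightness gives
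\[
T_{x_0+y-u}\subset y+Q\subset y+c+P.
\]
By \eqref{eqADM} it follows that $T\cap(y+c+P^\circ)\subset y+Q\subset U$. The points $y+c$ fill a neighborhood of the origin in $\R^d$, so the sets $y+c+P^\circ$ cover $P$.
\end{proof}

\subsection{}
We can now combine these lemmas with Theorem \ref{thmLAT}.

\begin{proof}[Proof of Theorem \ref{thmSTAB}]
Let $\cS$ be the class of admissible sets $S$ with $S\cap P=\{0\}$. If the theorem failed, Lemma \ref{lemLIM} would give a set in $\cS$ that is not contained in $L$. So it suffices to show that $S=L$ for every $S\in\cS$. Note that \eqref{eqADM}, with $x=0$ and $x'\in P$, yields
\begin{equation}\label{eqGAP}
S\cap2P^\circ=\{0\},\qquad S\in\cS.
\end{equation}

Let $M$ be the set of $z\in L$ such that $S-z\in\cS$ for all $S\in\cS$. It is closed under addition, and it is symmetric because $\cS$ is closed under reflection. So $M$ is a subgroup. If $M=L$, then $S\cap(z+P)=\{z\}$ for all $S\in\cS$ and $z\in L$, and we are done. Otherwise let $e$ be a shortest vector in $L\setminus M$. Take any $S\in\cS$, and put $T=S-e$.

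We first show that the facet $E=-F_e=F_e-e$ is tight. Given $x\in E^\circ$, let $x_j=x+e/j$, and let $t$ be a limit point of a sequence $t_j\in T_{x_j}$. Since $x_j+e\notin P$, we have $t_j\ne-e$, and so $t+e\notin2P^\circ$ by \eqref{eqGAP}. But $t+e$ is the sum of $x+e\in F_e^\circ$ and $t-x\in P$. This forces $t-x\in F_e$, that is, $t\in x-E$. Thus $E$ is tight by Lemma \ref{lemCRIT}. The facet $F_e$ is tight as well, since $F_e=E+e$ and $D(F_e)=[0,e]=D(E)+e$, so that \eqref{eqTIGHT} is the same condition for both facets.

Start from $F_e$, and pass repeatedly to an oblique facet for as long as there is one. By Lemmas \ref{lemDESC} and \ref{lemEND}, the face $E'$ at which we stop satisfies $T\cap P\subset U(E')$. The first step can be to any oblique facet of $F_e$. Hence every vector in $T\cap P$ lies in $e^\perp$ and is parallel to all these facets. Since $T\cap P$ is nonempty, Theorem \ref{thmLAT} gives $T\cap P=\{0\}$. We have shown that $S-e\in\cS$ for every $S\in\cS$, which contradicts $e\notin M$.
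\end{proof}

\section{Spectra and product domains}\label{secSPEC}

\subsection{}
Let $\rho$ be a nonzero finite positive Borel measure on $\R^m$, and put $\cH=L^2(\rho)$. We allow $m=0$, in which case $\cH=\mathbb{C}$.

\begin{thm}\label{thmSTRUCT}
Let $P$ be the Voronoi cell of an indecomposable lattice $L$, and let $\Lam\subset\R^d\times\R^m$ be a spectrum for $\sigma_P\times\rho$.
\begin{enumerate}
\item[(i)] If $(\xi,\gamma),(\xi',\gamma')\in\Lam$ and $\xi-\xi'\notin L^*$, then $e_\gamma\perp e_{\gamma'}$ in $\cH$.
\item[(ii)] If $\Xi\subset\R^d$ contains exactly one point from each coset of $L^*$, then $\{\gamma:(\xi,\gamma)\in\Lam,\ \xi\in\Xi\}$ is a spectrum for $\rho$.
\end{enumerate}
\end{thm}

The proof of (i) uses the unitary group attached to a spectrum, which goes back to \cite{Fug74}. The passage from (i) to (ii) is in the spirit of the coset decompositions in \cite{GL16}, \cite{KLLL26} and the cut-and-project method of \cite{Kol16}, \cite{GL20}.

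\begin{proof}
(i) Identify $L^2(\sigma_P\times\rho)$ with $L^2(P;\cH)$. For $t\in\R^d$, let $V_t$ be the unitary operator that multiplies $e_\lam$, $\lam=(\xi,\gamma)\in\Lam$, by $\exp 2\pi i\ip{\xi}{t}$. A finite sum $f=\sum c_\lam e_\lam$ extends by the same formula to a function $\tilde f:\R^d\to\cH$, and for every $t$,
\begin{equation}\label{eqEXTN}
\tilde f(\cdot+t)=V_tf\ \text{ on }P,\qquad
\int_{t+P}\|\tilde f(x)\|_{\cH}^2\,dx=\|f\|^2.
\end{equation}
By continuity, $f\mapsto\tilde f$ extends to a linear map from $L^2(P;\cH)$ to $L^2_{\mathrm{loc}}(\R^d;\cH)$ for which \eqref{eqEXTN} remains true.

Let $K\subset P^\circ$ be a closed ball, and suppose that $f$ vanishes off $K$. We claim that $\tilde f$ vanishes a.e.\ off $K+L$. Given $R$ and $\eta$, take $\eps$ from Theorem \ref{thmSTAB}. Partition $K$ into finitely many Borel sets $K_i\subset x_i+B_\eps$ with $x_i\in K$, and put $f_i=\1_{K_i}f$. If $f_i\ne0$, then by \eqref{eqEXTN} the measure
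\[
\|f_i\|^{-2}\,\|\tilde f_i(x_i+x)\|_{\cH}^2\,dx
\]
satisfies the hypotheses of Theorem \ref{thmSTAB}. So $\tilde f_i$ vanishes a.e.\ on $(x_i+B_R)\setminus(K+L+B_\eta)$. Summing over $i$, we see that $\tilde f$ vanishes a.e.\ on $B_{R-r}\setminus(K+L+B_\eta)$, where $r$ is chosen so that $P\subset B_r$. The claim follows on letting $R\to\infty$ and $\eta\to0$.

For $t\in L$ we have $(K+L)\cap(t+P)=K+t$. The claim thus shows that $L^2(K;\cH)$ is invariant under $V_t$ and under $V_t^*=V_{-t}$. Hence $V_t$ commutes with multiplication by $\1_K$.

Now let $\lam=(\xi,\gamma)$ and $\lam'=(\xi',\gamma')$ be as in (i), and choose $t\in L$ with $\ip{\xi-\xi'}{t}\notin\Z$. Then $\1_Ke_\lam$ and $e_{\lam'}$ are eigenvectors of $V_t$ with different eigenvalues, so
\[
0=\ip{\1_Ke_\lam}{e_{\lam'}}=\ip{e_\gamma}{e_{\gamma'}}_{\cH}\int_K e_{\xi-\xi'}(x)\,dx.
\]
The integral is nonzero if the ball $K$ is small enough, and (i) follows.

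(ii) Consider two distinct points of $\Lam$ whose first coordinates lie in $\Xi$. Their second coordinates give orthogonal exponentials in $\cH$. This follows from (i) if the first coordinates differ, and from the orthogonality of the basis if they are equal.

To prove completeness, for $\xi\in\Xi$ let $\cH_\xi$ be the closed span of those $e_{\gamma'}$ for which $(\xi',\gamma')\in\Lam$ with some $\xi'\in\xi+L^*$. These subspaces are mutually orthogonal by (i), and together they span $\cH$ because $\Lam$ is a spectrum. Suppose that $g\in\cH_\xi$ is orthogonal to all $e_\gamma$ with $(\xi,\gamma)\in\Lam$. Then $e_\xi\otimes g$ is orthogonal to every basis element $e_{\xi'}\otimes e_{\gamma'}$. Indeed, for $\xi'=\xi$ this is our assumption; for $\xi'-\xi\in L^*\setminus\{0\}$ we have $e_\xi\perp e_{\xi'}$ in $L^2(P)$; and otherwise $g\perp e_{\gamma'}$ by (i). Hence $g=0$, which proves (ii).
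\end{proof}

\subsection{}
We are ready to prove the first two results of the introduction.

\begin{proof}[Proof of Theorem \ref{thmMAIN}]
Suppose that $A=P$ is indecomposable, so that $L$ is indecomposable too. If $\nu\in W(P)$, then $\mu=\delta_0+\nu$ satisfies the hypotheses of Theorem \ref{thmSTAB} for every $\eps$. Hence $\mu$ is supported on $L$, and the equation $\1_P*\mu=1$ gives $\mu=\delta_L$. This proves (ii), and (iii) is a special case. By Theorem \ref{thmSTRUCT}(i) with $m=0$, any spectrum for $P$ lies in a single coset of $L^*$. Being complete, it is the whole coset, and (iv) holds.

Conversely, let $A=A_1\times A_2$. Almost every section of a tiling by $A$ parallel to one of the factors is a tiling by that factor. So each $A_i$ is a parallelohedron, and it tiles with a lattice $L_i$. For any map $\tau$ from $L_2$ to the space of $A_1$ with $\tau(0)=0$, the body $A$ tiles with
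\[
\{(s+\tau(t),\,t):\ s\in L_1,\ t\in L_2\}.
\]
The same formula with $L_1^*$ and $L_2^*$ gives spectra for $A$. As $\tau$ is arbitrary, all of (ii), (iii) and (iv) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPROD}]
If $\rho$ is spectral, then the product of a spectrum for $A$ and a spectrum for $\rho$ is a spectrum for $\sigma_A\times\rho$. For the converse, we may assume that $A=P_1\times\dots\times P_k$, where the $P_i$ are Voronoi cells of indecomposable lattices. Theorem \ref{thmSTRUCT}(ii), applied to $P_1$, shows that $\sigma_{P_2}\times\dots\times\sigma_{P_k}\times\rho$ is spectral. After $k$ such steps we find that $\rho$ is spectral.
\end{proof}

\section{Extremal weak tilings}\label{secEXT}

In this section we prove Theorem \ref{thmEXT}. We identify $\nu\in W(P)$ with $\mu=\delta_0+\nu$. Write $P$ as a product of Voronoi cells of indecomposable lattices. If there is only one factor, then $W(P)$ is a single proper tiling by Theorem \ref{thmSTAB}, and $P$ is indecomposable by Theorem \ref{thmMAIN}. Otherwise $P$ is decomposable, and up to an affine map we are in one of the three cases below.

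\subsection{}
Suppose that $P=P_1\times P_2$ and $L=L_1\times L_2$, where $L_1\subset\R^n$ is indecomposable, $n\ge2$, and $L_2\ne\{0\}$. The weak tilings supported on $\R^n\times L_2$ form a compact face $W'$ of $W(P)$. They are the measures
\[
\mu=\sum_{t\in L_2}\mu_t\times\delta_t,\qquad \mu_0=\delta_{L_1},\quad \mu_t\ge0,\quad \1_{P_1}*\mu_t=1\ \text{a.e.}
\]
If such a $\mu$ is proper, then by Theorem \ref{thmSTAB} each $\mu_t$ is a translate of $\delta_{L_1}$. Thus if all the extremal points of $W(P)$ were proper, the Krein--Milman theorem would imply that every $\mu\in W'$ is periodic with respect to $L_1\times\{0\}$.

The Fourier transform of $\1_{P_1}$ has a zero $\xi\notin L_1^*$. Indeed, it is real and continuous, and $\R^n\setminus L_1^*$ is connected. Without such a zero it would be nonnegative, hence integrable, and $\1_{P_1}$ would agree a.e.\ with a continuous function. Now take
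\[
\mu_t=\vol(P_1)^{-1}\big(1+\cos2\pi\ip{\xi}{x}\big)\,dx,\qquad t\ne0.
\]
This gives an element of $W'$ without the required periodicity. So some extremal point of $W(P)$ is not proper.

\subsection{}
Let $Q=[0,1]^d$ with $d\ge3$. In the first three coordinates, the others being zero, consider the seven lines
\begin{gather*}
(*,1,1),\quad(3,*,1),\quad(3,2,*),\quad(*,2,2),\\
(2,*,2),\quad(*,1,2),\quad(1,1,*),
\end{gather*}
where $*$ marks the free coordinate. Two of them meet exactly when they are cyclically consecutive, and none contains the origin. Let $C_i$ be the set of integer points on the $i$'th line, and let $C_i'$ be its translate by half a unit along the line. Since $\1_Q*\delta_{C_i}=\1_Q*\delta_{C_i'}$ a.e., the measure
\begin{equation}\label{eqHEPT}
\delta_{\Z^d}+\sum_{i=1}^7c_i\big(\delta_{C_i'}-\delta_{C_i}\big)
\end{equation}
with all $c_i=\frac12$ is a weak tiling $\mu$. It is not proper, and it has no mass at the seven points of intersection.

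Let $\mu'$ be any weak tiling with $\supp(\mu')\subset\supp(\mu)$. For $z\in C_i$, the function $\1_Q*\mu'$ has no jump across the hyperplane that bisects $z+Q$ orthogonally to the $i$'th line. So $\mu'$ gives the same mass $c_i$ to all the points of $C_i'$, and it follows that $\mu'$ has the form \eqref{eqHEPT}. At the points of intersection we get $c_i+c_{i+1}=1$, with indices modulo $7$. As $7$ is odd, all the $c_i$ equal $\frac12$. Hence $\mu'=\mu$, and $\mu$ is extremal.

\subsection{}
Finally, let $\mu$ be a weak tiling by the square $[0,1]^2$. We slice it as in the proof of \cite[Theorem 1.7]{KLM23}. For a.e.\ $y\in(0,1)$, the restriction of $\mu$ to $\R\times[y-1,y]$ projects on the first axis to a weak tiling by $[0,1]$, which must be $\delta_\Z$. Hence the restriction $\mu_1$ of $\mu$ to $(\R\setminus\Z)\times\R$ vanishes on the strip $\R\times(-1,1)$.

Let $\tau_1,\tau_2$ be the unit translations along the axes. Differentiating the tiling equation once in each variable gives $(1-\tau_2)(1-\tau_1)\mu=0$, and the same holds for $\mu_1$. So $(1-\tau_1)\mu_1$ is $\tau_2$-invariant and vanishes on the strip, which shows that $\mu_1$ is $\tau_1$-invariant. Similarly, the restriction $\mu_2$ of $\mu$ to $\R\times(\R\setminus\Z)$ is $\tau_2$-invariant. The part of $\mu$ on $(\R\setminus\Z)^2$ is then $\tau_2$-invariant and vanishes on the strip, so it is zero. (This also follows from the Keller-type theorem in \cite{CFKL26}.) Therefore
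\[
\mu=\sum_k\alpha_k\times\delta_k+\sum_j\delta_j\times\beta_j+\sum_{j,k}(1-a_k-b_j)\,\delta_{(j,k)},
\]
where $j,k$ run through $\Z$, the measures $\alpha_k,\beta_j$ on $\R\setminus\Z$ are positive and $1$-periodic with masses $a_k,b_j$ per period, and $a_0=b_0=0$.

Since $a_k+b_j\le1$ for all $j,k$, there is $p\in[0,1]$ such that $a_k\le p$ and $b_j\le1-p$ for all $j,k$. Then
\[
\mu=\sum_k\big(\alpha_k+(p-a_k)\delta_\Z\big)\times\delta_k
+\sum_j\delta_j\times\big(\beta_j+(1-p-b_j)\delta_\Z\big).
\]
This is a convex combination, with weights $p$ and $1-p$, of a weak tiling by rows and a weak tiling by columns. An extremal $\mu$ is thus of one of these two kinds. Each row (or column) not through the origin is described by a freely chosen probability measure on $\R/\Z$, and extremality forces all of these to be point masses. So $\mu$ is proper, and Theorem \ref{thmEXT} is proved. \qed

\section{Open problems}

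\subsection{}
Can Theorems \ref{thmMAIN}, \ref{thmPROD} and \ref{thmEXT} be proved for all parallelohedra without settling Voronoi's conjecture? The main obstacle for our method is Theorem \ref{thmLAT}. Its proof uses the inequalities \eqref{eqP} for all lattice vectors, including those that do not define facets, and we know of no substitute for them in a general parallelohedron.

\subsection{}
Our proof of Theorem \ref{thmSTAB} gives no estimate for $\eps$. Is there $\eps>0$, depending only on the indecomposable lattice $L$, such that every positive measure $\mu$ with $\1_P*\mu=1$ a.e.\ and $\mu(B_\eps)\ge1$ is $L$-periodic?

\end{document}
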